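\documentclass{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LUE}{\mathrm{LUE}}
\newcommand{\JUE}{\mathrm{JUE}}

\begin{document}

\title[Logarithmic energy of rectangular random matrices]
{Logarithmic energy of rectangular random matrices and the digamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

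\begin{abstract}
Chafa\"i, Dadoun and Youssef proved that the penalized logarithmic energy of the mean spectral distribution of a square complex Wishart matrix decreases with the dimension. They left open the rectangular case, and the question of what monotonicity should mean when there are two dimensions. We answer both questions for complex Gaussian matrices of size $n\times m$. The energy is given exactly by three values of the digamma function, and its excess over the Marchenko--Pastur value is jointly completely monotone in $n$ and $m-n$. In particular the energy is strictly decreasing and strictly convex in $n$ at every fixed aspect ratio. We obtain a similar formula, and monotonicity, for the Jacobi unitary ensemble. The proofs use a recursion in the dimension for the one-point function. As an application we bound the bias of a linear statistic by its $H^{1/2}$ seminorm, with an explicit constant that is independent of all the dimensions.
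\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
This paper is about the way in which the mean spectral distribution of a random matrix approaches its limit. The limit minimizes an energy functional, so the energy measures how far a matrix of finite size is from equilibrium. We find that \emph{for the Laguerre and Jacobi unitary ensembles the energy is a finite combination of digamma values, and it decreases with the dimension from $n=1$ onwards.}

For example, let $G$ be an $n\times 2n$ matrix of independent standard complex Gaussians, and let $\mu_n$ be the mean spectral distribution of $GG^*/n$. Then
\begin{multline*}
\int(x-\log x)\,d\mu_n(x)-\iint\log|x-y|\,d\mu_n(x)\,d\mu_n(y)\\
=3+2\gamma+2\log n+\frac1{2n}-2\sum_{j=1}^{2n}\frac1j,
\end{multline*}
where $\gamma$ is Euler's constant. This sequence decreases to $3-2\log2$, which is the value of the same functional at the Marchenko--Pastur law.

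\subsection{Logarithmic energy of random matrices}
Entropy is monotone along the classical and the free central limit theorems. Chafa\"i, Dadoun and Youssef~\cite{CDY} asked whether the logarithmic energy behaves in the same way along the limit theorems of Wigner, Girko and Marchenko--Pastur. They proved that it does for three models: the Gaussian unitary ensemble (GUE), the complex Ginibre ensemble, and the \emph{square} Laguerre unitary ensemble (LUE). In each case they computed the energy by expanding the one-point function and evaluating the resulting binomial sums. Assiotis~\cite{Assiotis} later constructed Wigner matrices, and matrices with independent entries, for which monotonicity fails.

\subsection{Rectangular matrices}
Sample covariance matrices are rarely built from square arrays. The discussion that follows Question~1.3 in~\cite{CDY} raises two problems, which we paraphrase.
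\begin{question}[\cite{CDY}]
Is the energy monotone for $n\times m$ matrices with $m/n$ constant? If $n$ and $m$ vary independently, in what sense should it be monotone?
\end{question}
We settle both for complex Gaussian entries. The first answer is yes, for every ratio. For the second, the correct coordinates are $n$ and $m-n$, and monotonicity is false in the coordinates $n$ and $m$. We also treat the Jacobi unitary ensemble (JUE), which is not considered in~\cite{CDY}. Our method is specific to unitary symmetry, and we prove nothing about real Gaussian entries.

The authors of~\cite{CDY} also observed that the energy of the square LUE is exactly twice that of the GUE, and asked for a simple proof. One is given in Section~\ref{sub:LUE}.

\subsection{Recursions in the dimension}
Cunden, Mezzadri, O'Connell and Simm~\cite[Section~4.2]{CMOS} showed that the LUE moments of any order satisfy a three-term recursion in $n$. Hutn\'ik~\cite{Hutnik} and Baslingker and Dan~\cite{BD} used it to prove that fractional moments are monotone in the dimension.

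Moments are linear in the one-point function, whereas the energy is quadratic in it. We use the recursion in the form of a differential identity for the one-point function, which also has a Jacobi version. It reduces the second difference of the energy in $n$ to integrals that contain four orthogonal functions and one Hilbert transform. We evaluate each of these by splitting it into a symmetric and an antisymmetric part, and both parts turn out to be elementary.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:app} contains the answer to the question above and an application to linear statistics;
\item Section~\ref{sec:def} fixes the notation;
\item Section~\ref{sec:results} contains the exact formulae and their proofs;
\item Section~\ref{sec:asymptotics} identifies their large-$n$ limits with the equilibrium energies;
\item the appendices contain what we need about the Hilbert transform and the digamma function.
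\end{itemize}

\section{Motivation and applications}
\label{sec:app}

\subsection{Wishart matrices: monotonicity in two dimensions}
\label{sub:wishart}
Let $G$ be an $n\times m$ matrix of independent standard complex Gaussians, with $m\geq n$. (If $m<n$, exchange $G$ and $G^*$, which does not change the nonzero eigenvalues.) Put $\alpha=m-n$ and $c=m/n$. Let $\mu_{n,\alpha}$ be the mean spectral distribution of $GG^*/n$. Among probability measures on $[0,\infty)$, the functional
\[
\II_c(\mu)=\int\bigl(x-(c-1)\log x\bigr)\,d\mu(x)-\iint\log|x-y|\,d\mu(x)\,d\mu(y)
\]
is minimized by the Marchenko--Pastur law $\mu^*_c$. For $c=1$ it is the functional of~\cite{CDY}. We call
\[
\Ex(n,\alpha)=\II_c(\mu_{n,\alpha})-\II_c(\mu^*_c)
\]
the \emph{excess energy}. By Theorem~\ref{thm:main} below,
\begin{equation}
\label{eq:excessL}
\Ex(n,\alpha)=\frac1{2n^2}\int_0^\infty(1-e^{-nt})(1+e^{-\alpha t})\,\nu(t)\,dt,
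\end{equation}
where
\begin{equation}
\label{eq:nu}
\nu(t)=\frac2{t^3}-\frac{\cosh(t/2)}{4\sinh^3(t/2)}>0,\qquad \int_0^\infty\nu(t)\,dt=\frac1{12}.
\end{equation}
We use~\eqref{eq:excessL} to define $\Ex$ for all real $n>0$ and $\alpha\geq0$.

\begin{theorem}
\label{thm:monotone}
The excess energy of complex Wishart matrices has the following properties.
\begin{enumerate}
\item Two dimensions: $\Ex$ is strictly decreasing in $n$ and in $\alpha$. More precisely,
\[
(-1)^{j+k}\,\partial_n^j\partial_\alpha^k\,\Ex(n,\alpha)>0\qquad(n,\alpha>0;\ j,k\geq0).
\]
\item Fixed ratio: for every $c\geq1$, the function $n\mapsto\Ex(n,(c-1)n)$ is completely monotone. In particular, along matrices with $m=cn$, the energy $\II_c(\mu_{n,\alpha})$ is strictly convex in $n$ and decreases strictly to $\II_c(\mu_c^*)$.
\item Uniform rate: for all $n\geq1$ and $\alpha\geq0$,
\[
\frac{\gamma-1/2}{2n^2}<\Ex(n,\alpha)<\frac1{12n^2}.
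\]
\end{enumerate}
\end{theorem}
\begin{proof}
We have $1/n=\int_0^\infty e^{-nr}dr$ and $(1-e^{-nt})/n=\int_0^te^{-nr}dr$. Since $\nu>0$, formula~\eqref{eq:excessL} shows that $\Ex$ is the Laplace transform, in $(n,\alpha)$, of a positive measure on $[0,\infty)^2$. This measure gives positive mass to the open quadrant, which proves (1). The restriction of $\Ex$ to a ray $\alpha=(c-1)n$ is then the Laplace transform of a positive measure on $[0,\infty)$ with positive mass on $(0,\infty)$. This proves (2), the limit being supplied by (3). For (3), use $1<1+e^{-\alpha t}\leq2$ and
\[
\gamma-\frac12=\int_0^\infty(1-e^{-t})\nu(t)\,dt\leq\int_0^\infty(1-e^{-nt})\nu(t)\,dt<\frac1{12},
\]
where the equality is the case $x=1$ of Lemma~\ref{lem:g}.
\end{proof}

\begin{rmk}
The excess is not decreasing in $n$ when $m$ is held fixed. Indeed, as $m\to\infty$,
\[
m^2\,\Ex(m,0)\to\frac1{12},\qquad m^2\,\Ex(m-1,1)\to\frac1{12}-\frac{\gamma-1/2}2 .
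\]
So, for large $m$, adding the row that makes the matrix square increases the excess.
\end{rmk}

\begin{rmk}
Some assumption on the entries is necessary, by the device used in~\cite{Assiotis} for Wigner matrices. Take $c=1$ and entries with the semicircle law on $[-2,2]$. For $n=1$ the mean spectral distribution is exactly $\mu_1^*$. For $n=2$ it has mass outside $[0,4]$. Since the minimizer is unique, the energy goes up.
\end{rmk}

\subsection{Application to linear statistics}
For a continuous function $f$ on $\R$ with compact support, let
\[
\|f\|_{1/2}^2=\iint_{\R^2}\left(\frac{f(x)-f(y)}{x-y}\right)^2dx\,dy .
\]
\begin{cor}
\label{cor:bias}
For all $m\geq n\geq1$,
\[
\left|\E\Tr f(GG^*/n)-n\int f\,d\mu^*_{m/n}\right|\leq\frac{\|f\|_{1/2}}{2\pi\sqrt6}.
\]
The same inequality holds for the JUE and its equilibrium measure, for all $n\geq1$ and $\alpha_1,\alpha_2\geq0$, with the constant $1/(4\pi)$.
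\end{cor}
\begin{proof}
Let $\lambda$ be the mean spectral distribution minus the equilibrium measure. Expand the energy around its minimizer. The linear term is nonnegative by the variational inequality~\eqref{eq:EL} below. Hence
\[
\Ex\geq-\iint\log|x-y|\,d\lambda(x)\,d\lambda(y)=\int_0^\infty|\widehat\lambda(t)|^2\,\frac{dt}t .
\]
For the equality, integrate $\frac12\log(1+(x-y)^2/r^2)=\int_0^\infty e^{-rt}(1-\cos t(x-y))\,dt/t$ against $\lambda\otimes\lambda$, use that $\lambda$ has mass zero, and let $r\to0$.

By mollification we may assume that $f$ is smooth. Plancherel's theorem gives $\|f\|_{1/2}^2=\int_\R|t||\widehat f(t)|^2dt$, where $\widehat f(t)=\int f(x)e^{-itx}dx$. By the Cauchy--Schwarz inequality,
\[
\Bigl|\int f\,d\lambda\Bigr|\leq\frac1{2\pi}\|f\|_{1/2}\sqrt{2\Ex}.
\]
Multiply by $n$, and use $n^2\Ex<1/12$ for the LUE and $n^2\Ex<1/8$ for the JUE (Corollary~\ref{cor:JUE}).
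\end{proof}

\section{Notation and definitions}
\label{sec:def}

\subsection{Ensembles and energies}
The LUE and the JUE are the probability densities on $J^n$ proportional to $\prod_jw(x_j)\prod_{j<k}(x_j-x_k)^2$, where
\[
w(x)=\begin{cases}x^\alpha e^{-x},&J=(0,\infty)\quad(\LUE),\\
x^{\alpha_1}(1-x)^{\alpha_2},&J=(0,1)\quad\ \,(\JUE).\end{cases}
\]
The parameters $\alpha,\alpha_1,\alpha_2$ are nonnegative real numbers. For integer $\alpha$ the LUE is the law of the eigenvalues of $GG^*$. We write $m=n+\alpha$ for the LUE. For the JUE we write
\[
n_1=n,\quad n_2=n+\alpha_1,\quad n_3=n+\alpha_2,\quad n_4=n+\alpha_1+\alpha_2,
\]
and $s=n_1+n_4=n_2+n_3$.

Let $p_j$ be the orthonormal polynomials for $w$, with positive leading coefficients, and let $\psi_j=p_j\sqrt w$. The one-point function is $\rho_n=\sum_{j<n}\psi_j^2$. The mean spectral distribution $\mu_n$ has density $\rho_n(nx)$ for the LUE and $\rho_n(x)/n$ for the JUE. The energy is
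\[
\II(\mu)=\int V\,d\mu-\iint\log|x-y|\,d\mu(x)\,d\mu(y),
\]
where
\[
V(x)=\begin{cases}x-\frac\alpha n\log x&(\LUE),\\[2pt]
-\frac{\alpha_1}n\log x-\frac{\alpha_2}n\log(1-x)&(\JUE).\end{cases}
\]
The excess energy is $\Ex=\II(\mu_n)-\min\II$, the minimum being over probability measures on the closure of $J$.

It is easier to calculate without rescaling. Put
\[
D(f_1,f_2)=\iint\log|x-y|f_1(x)f_2(y)\,dx\,dy,\qquad K_n=D(\rho_n,\rho_n)+\int\rho_n\log w .
\]
A change of variables gives
\begin{equation}
\label{eq:IK}
n^2\II(\mu_n)=nm\log n-K_n\quad(\LUE),\qquad n^2\II(\mu_n)=-K_n\quad(\JUE).
\end{equation}
In all differences with respect to $n$ below, the weight $w$ is held fixed.

\subsection{Differentiation formulae}
Fix $n\geq1$, and write $\rho=\rho_n$, $u=\psi_n$, $v=\psi_{n-1}$ and
\[
a=\int xuv\,dx,\qquad Q=\int x\rho\,dx .
\]
The Christoffel--Darboux formula reads $\rho=a(u'v-uv')$. The classical differentiation formulae and three-term recurrences (see~\cite[Section~18.9]{DLMF}, or~\cite{TW}) can be written as
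\begin{equation}
\label{eq:system}
\sigma u'=Au+(\tau+\eps)av,\qquad \sigma v'=-Av-(\tau-\eps)au,
\end{equation}
where $\sigma=x-\eps x^2$ and
\begin{equation}
\label{eq:A}
A=\frac{\sigma w'}{2w}+n-\eps(nx+Q)=\frac\tau2(\xi-x).
\end{equation}
The constants are listed in Table~\ref{tab:data}, together with three derived ones:
\[
\eta=1-\eps\xi,\qquad\kappa=\tfrac12\tau\xi\eta,\qquad M=(\tau^2-\eps)a^2 .
\]

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccc}
\hline
&{\bf LUE}&{\bf JUE}\\
\hline\hline
$\eps$&$0$&$1$\\
$\tau$&$1$&$s$\\
$Q$&$nm$&$n_1n_2/s$\\
$\xi$&$n+m$&$(n_1n_3+n_2n_4)/s^2$\\
$\eta$&$1$&$(n_1n_2+n_3n_4)/s^2$\\
$M$&$nm$&$n_1n_2n_3n_4/s^2$\\
\hline
\end{tabular}
\medskip
\caption{The constants of the two ensembles.}
\label{tab:data}
\end{table}

\subsection{Special functions}
Let $\Psi=\Gamma'/\Gamma$. For $x>0$ put
\[
F(x)=\frac{x^2}2\Psi(x),\qquad g(x)=x^2\Bigl(\log x-\frac1{2x}-\Psi(x)\Bigr).
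\]
The functions $F$, $g$ and $x^2\log x$ are given their limiting value $0$ at $x=0$. Thus
\begin{equation}
\label{eq:Fg}
F(x)=\tfrac12x^2\log x-\tfrac14x-\tfrac12g(x).
\end{equation}

\section{Unitary ensembles}
\label{sec:results}
The main result is the following.
\begin{theorem}
\label{thm:main}
For every $n\geq1$,
\[
2n^2\Ex=\begin{cases}
g(n)+g(m)-g(\alpha)&(\LUE),\\[4pt]
\displaystyle\sum_{i=1}^4g(n_i)-g(s)-g(\alpha_1)-g(\alpha_2)&(\JUE).
\end{cases}
\]
Equivalently, $\Ex$ is given by~\eqref{eq:excessL} for the LUE, and by
\begin{equation}
\label{eq:excessJ}
\Ex=\frac1{2n^2}\int_0^\infty(1-e^{-nt})\bigl(1+e^{-\alpha_1t}+e^{-\alpha_2t}-e^{-(n+\alpha_1+\alpha_2)t}\bigr)\nu(t)\,dt
\end{equation}
for the JUE.
\end{theorem}
\begin{proof}
The first statement is the combination of Theorems~\ref{thm:LUE} and~\ref{thm:JUE} with Proposition~\ref{prop:min}. The integral forms follow from Lemma~\ref{lem:g}.
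\end{proof}

\subsection{The recursion in the dimension}
\label{sub:rec}
Since $\rho_{n+1}=\rho+u^2$ and $\rho_{n-1}=\rho-v^2$, we have
\begin{equation}
\label{eq:second}
K_{n+1}-2K_n+K_{n-1}=d_n+d_{n-1}+2\delta_n,
\end{equation}
where
\[
d_n=D(\psi_n^2,\psi_n^2),\qquad \delta_n=D(u^2-v^2,\rho)+\frac12\int(u^2-v^2)\log w .
\]
To compute these quantities we need a primitive of $u^2-v^2$. Put
\[
h=auv,\qquad R=\sigma\rho,\qquad\varphi=\eps x-\eta .
\]
By orthogonality, $\int h=0$ and $\int xh=a^2$.

\begin{lem}
\label{lem:primitive}
We have $R'=-\tau h$, $\int R=\tau a^2$, and
\begin{equation}
\label{eq:primitive}
M(u^2-v^2)=Y',\qquad\text{where}\quad Y=\sigma R'+\varphi R .
\end{equation}
\end{lem}
\begin{proof}
Let $P_\pm=a^2\bigl((\tau+\eps)v^2\pm(\tau-\eps)u^2\bigr)$. From~\eqref{eq:system} and the Christoffel--Darboux formula,
\begin{equation}
\label{eq:R}
R=2Ah+P_+,\qquad\sigma h'=P_-,\qquad\sigma P_+'=-2AP_- .
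\end{equation}
Hence $R'=2A'h=-\tau h$ and $\int R=-\tau a^2+2\tau a^2$. It follows that $\tau P_-=-\sigma R''$ and $P_+=R+(\xi-x)R'$. Therefore
\[
M(u^2-v^2)=\eps P_+-\tau P_-=\sigma R''+\eps(\xi-x)R'+\eps R .
\]
This equals $Y'$, because $\sigma'+\varphi=\eps(\xi-x)$ and $\varphi'=\eps$.
\end{proof}

\begin{rmk}
Formulae for $R'$ go back to Haagerup and Thorbj\o rnsen~\cite{HT} and Ledoux~\cite{Ledoux}. For the LUE, \eqref{eq:primitive} says that $nm(\rho_{n+1}-2\rho_n+\rho_{n-1})=(x^2\rho_n')'$. Its Mellin transform is the moment recursion of~\cite[Section~4.2]{CMOS}.
\end{rmk}

Let $H$ be the Hilbert transform, $Hf(x)=\mathrm{p.v.}\int f(y)\,dy/(x-y)$, and write
\[
[f_1,f_2]=f_1Hf_2-f_2Hf_1 .
\]
The Hilbert transforms of $u^2$, $v^2$ and $h$ are transcendental, but they cancel in the brackets that we need.

\begin{lem}
\label{lem:brackets}
On $J$,
\begin{gather*}
[h,u^2]=0,\qquad[h,v^2]=v^2,\qquad[u^2,v^2]=h/a^2,\\
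[R,h]=-(\tau+\eps)a^2v^2,\qquad[R,u^2+v^2]=2Av^2-2\eps h .
\end{gather*}
\end{lem}
\begin{proof}
Let $q_j=H(p_jw)$ be the functions of the second kind. By~\eqref{eq:commute} and orthogonality,
\[
H(u^2)=p_nq_n,\qquad H(v^2)=p_{n-1}q_{n-1},\qquad H(uv)=p_{n-1}q_n=p_nq_{n-1}-1/a .
\]
Here we used that the ratio of the leading coefficients of $p_n$ and $p_{n-1}$ is $1/a$. The first three identities follow by substitution. Since $A$ is linear and $\int h=0$, we also have $H(Ah)=A\,Hh$. So the first formula in~\eqref{eq:R} gives, for $f=h,u^2,v^2$,
\[
[R,f]=2A[h,f]+(\tau+\eps)a^2[v^2,f]+(\tau-\eps)a^2[u^2,f].
\]
This yields the last two identities.
\end{proof}

\begin{prop}
\label{prop:key}
For every $n\geq1$,
\begin{align}
M(d_n-d_{n-1})&=\kappa-\eps(2\tau-1)a^2,\label{eq:d}\\
-2M\delta_n&=\tau(\tau-\eps)a^2-2n\kappa+\eps Q^2+\eta(n^2-2\eps nQ).\label{eq:delta}
\end{align}
\end{prop}
\begin{proof}
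We use repeatedly that $\eps^2=\eps$, and the identity
\begin{equation}
\label{eq:phiA}
\varphi A=\tfrac12\tau\sigma-\kappa,
\end{equation}
which follows on expanding the product.

We first prove~\eqref{eq:d}. We have $d_n-d_{n-1}=D(u^2-v^2,u^2+v^2)$. By~\eqref{eq:primitive} and the integration by parts~\eqref{eq:parts},
\[
M(d_n-d_{n-1})=\int(\tau\sigma h-\varphi R)\,H(u^2+v^2).
\]
The divided differences of $\sigma$ and $\varphi$ are $1-\eps(x+y)$ and $\eps$. Formula~\eqref{eq:split} and Lemma~\ref{lem:brackets} therefore give
\begin{align*}
2\int\sigma h\,H(u^2+v^2)&=\int\sigma v^2-2\eps a^2,\\
2\int\varphi R\,H(u^2+v^2)&=2\int\varphi Av^2-2\eps a^2+2\eps\tau a^2 .
\end{align*}
Combining the two lines and using~\eqref{eq:phiA}, we get~\eqref{eq:d}.

We turn to~\eqref{eq:delta}. Integration by parts gives
\[
-M\delta_n=\int Y\Bigl(H\rho+\frac{w'}{2w}\Bigr).
\]
There are no boundary terms, because $Y$ is a polynomial multiple of $\sigma w$. By~\eqref{eq:commute}, $\sigma H\rho=HR+n-\eps(nx+Q)$. Hence, by~\eqref{eq:A},
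\[
\sigma\Bigl(H\rho+\frac{w'}{2w}\Bigr)=HR+A .
\]
Since $Y=\sigma(R'+\varphi\rho)$, we obtain
\[
-M\delta_n=\int(R'+\varphi\rho)(HR+A).
\]
The four terms of this integral are
\begin{align*}
\int R'\,HR&=\tau\int R\,Hh=\frac\tau2\int[R,h]=-\frac{\tau(\tau+\eps)a^2}2,\\
\int R'A&=\frac\tau2\int R=\frac{\tau^2a^2}2,\\
\int\varphi\rho A&=\frac{\tau^2a^2}2-n\kappa,\\
\int\varphi\rho\,HR&=\frac12\iint\frac{\varphi(x)\sigma(y)-\varphi(y)\sigma(x)}{x-y}\rho(x)\rho(y)\,dx\,dy\\
&=\frac12\bigl(\eps Q^2+\eta(n^2-2\eps nQ)\bigr).
\end{align*}
In the last integral the kernel is the polynomial $\eps xy+\eta(1-\eps(x+y))$. Adding the four terms proves~\eqref{eq:delta}.
\end{proof}

\subsection{Laguerre unitary ensemble}
\label{sub:LUE}
\begin{theorem}
\label{thm:LUE}
For all $n\geq0$ and $\alpha\geq0$,
\begin{equation}
\label{eq:KL}
K_n=F(n)+F(m)-F(\alpha)-\tfrac32nm+\tfrac12n .
\end{equation}
Consequently, for $n\geq1$ and $c=m/n$,
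\[
\II(\mu_n)=\II_*+\frac{g(n)+g(m)-g(\alpha)}{2n^2},
\]
where
\begin{equation}
\label{eq:IstarL}
\II_*=\tfrac32c-\tfrac12c^2\log c+\tfrac12(c-1)^2\log(c-1).
\end{equation}
\end{theorem}
\begin{proof}
Here $\kappa=(n+m)/2$ and $M=a^2=nm$. Proposition~\ref{prop:key} becomes
\[
d_n-d_{n-1}=\frac1{2n}+\frac1{2m},\qquad\delta_n=0 .
\]
The Laguerre form of Selberg's integral in two variables~\cite[Chapter~4]{Forrester} is
\[
\iint|x-y|^{2z}\psi_0^2(x)\psi_0^2(y)\,dx\,dy=\frac{\Gamma(\alpha+1+z)\,\Gamma(1+2z)}{\Gamma(\alpha+1)\,\Gamma(1+z)}.
\]
Its derivative at $z=0$ gives $2d_0=\Psi(1)+\Psi(\alpha+1)$. Hence
\[
d_n=\tfrac12\Psi(n+1)+\tfrac12\Psi(m+1).
\]
Write $\theta(x)=\frac12(\Psi(x)+\Psi(x+1))$. By~\eqref{eq:second}, the second difference of $K_n$ is $\theta(n)+\theta(m)$. By~\eqref{eq:F2}, the right side of~\eqref{eq:KL} has the same second difference. Both sides vanish at $n=0$. At $n=1$ the left side is $d_0+\alpha\Psi(\alpha+1)-(\alpha+1)$, and by~\eqref{eq:F1} so is the right side. This proves~\eqref{eq:KL}.

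Now insert~\eqref{eq:Fg} and~\eqref{eq:KL} in~\eqref{eq:IK}. The terms linear in $n$ cancel because $n+m-\alpha=2n$. The terms in $\log n$ cancel because $n^2+m^2-\alpha^2=2nm$.
\end{proof}

For $\alpha=0$ we recover~\cite[Theorem~1.3]{CDY}. For $\alpha=n$ we obtain the example in the Introduction.

\begin{rmk}
The same calculation proves the factor $2$ between the square LUE and the GUE. For $w=e^{-x^2/2}$ on $\R$, the system~\eqref{eq:system} holds with $\sigma=\tau=1$, $\eps=0$, $A=-x/2$ and $a^2=n$. Then $\rho'=-h$ and $n(u^2-v^2)=\rho''$. Therefore
\[
n(d_n-d_{n-1})=\frac12\int[h,v^2]=\frac12,\qquad-n\delta_n=\int\rho'(H\rho+A)=-\frac n2+\frac n2=0 .
\]
Also $d_0=-\gamma/2$ and $K_1=-(\gamma+1)/2$. The values of $d_n-d_{n-1}$, $\delta_n$, $d_0$ and $K_1$ are all half of those of the square LUE. By~\eqref{eq:second} the same is true of $K_n$, and hence of the energy. The GUE excess is thus $g(n)/(2n^2)$, which is the limit of~\eqref{eq:excessL} as $\alpha\to\infty$. The rectangular ensembles interpolate monotonically between the two values.
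\end{rmk}

\subsection{Jacobi unitary ensemble}
\label{sub:JUE}
For a function $f$ on $[0,\infty)$, write
\[
\Sigma[f]=\sum_{i=1}^4f(n_i)-f(s)-f(\alpha_1)-f(\alpha_2).
\]
Direct calculation gives $\Sigma[x]=2n$ and $\Sigma[x^2]=0$.

\begin{theorem}
\label{thm:JUE}
For all $n\geq0$ and $\alpha_1,\alpha_2\geq0$,
\begin{equation}
\label{eq:KJ}
K_n=\Sigma[F]+\tfrac12n .
\end{equation}
Consequently, for $n\geq1$,
\begin{equation}
\label{eq:IstarJ}
\II(\mu_n)=\II_*+\frac{\Sigma[g]}{2n^2},\qquad\text{where}\quad\II_*=-\frac{\Sigma[x^2\log x]}{2n^2}.
\end{equation}
The number $\II_*$ depends only on $\alpha_1/n$ and $\alpha_2/n$.
\end{theorem}
\begin{proof}
From Table~\ref{tab:data},
\[
\frac\kappa M=\frac1{2s}\Bigl(\frac{n_1}{n_4}+\frac{n_4}{n_1}+\frac{n_2}{n_3}+\frac{n_3}{n_2}\Bigr)=\frac12\sum_{i=1}^4\frac1{n_i}-\frac2s .
\]
Since $a^2/M=1/(s^2-1)$, formula~\eqref{eq:d} becomes
\[
d_n-d_{n-1}=\frac12\sum_{i=1}^4\frac1{n_i}-\frac1{2(s-1)}-\frac2s-\frac3{2(s+1)}.
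\]
Differentiating Selberg's integral in two variables, as in the Laguerre case, gives
\[
2d_0=\Psi(1)+\Psi(\alpha_1+1)+\Psi(\alpha_2+1)-3\Psi(\alpha_1+\alpha_2+2).
\]
Since $s$ increases by $2$ when $n$ increases by $1$, induction on $n$ yields
\[
d_n=\frac12\sum_{i=1}^4\Psi(n_i+1)-\frac12\Psi(s+1)-\frac32\Psi(s+2).
\]

Next, \eqref{eq:A} shows that $\kappa=\eta(n+\alpha_1/2-Q)$. So~\eqref{eq:delta} simplifies to
\[
-2M\delta_n=s(s-1)a^2+Q^2-\eta n_1n_2=\frac{sM}{s+1}-M .
\]
That is, $2\delta_n=1/(s+1)=\Psi(s+2)-\Psi(s+1)$. By~\eqref{eq:second}, the second difference of $K_n$ is
\[
\sum_{i=1}^4\theta(n_i)-\frac12\bigl(\Psi(s+2)+3\Psi(s+1)+3\Psi(s)+\Psi(s-1)\bigr).
\]
By~\eqref{eq:F2} and~\eqref{eq:F3}, this is also the second difference of $\Sigma[F]$. Both sides of~\eqref{eq:KJ} vanish at $n=0$. At $n=1$ the left side is
\[
d_0+\alpha_1\Psi(\alpha_1+1)+\alpha_2\Psi(\alpha_2+1)-(\alpha_1+\alpha_2)\Psi(\alpha_1+\alpha_2+2),
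\]
and by~\eqref{eq:F1} so is the right side. This proves~\eqref{eq:KJ}.

Formula~\eqref{eq:IstarJ} follows from~\eqref{eq:IK}, \eqref{eq:Fg} and $\Sigma[x]=2n$. Finally, $\Sigma[x^2\log x]$ is homogeneous of degree two in $(n,\alpha_1,\alpha_2)$, because $\Sigma[x^2]=0$.
\end{proof}

\begin{cor}
\label{cor:JUE}
The excess energy~\eqref{eq:excessJ} of the JUE satisfies $\Ex<1/(8n^2)$. It is completely monotone and strictly decreasing in each of $n$, $\alpha_1$, $\alpha_2$ separately. It has the same two properties as a function of $n$ when $\alpha_1/n$ and $\alpha_2/n$ are fixed.
\end{cor}
\begin{proof}
Let $B=1+e^{-\alpha_1t}+e^{-\alpha_2t}-e^{-(n+\alpha_1+\alpha_2)t}$. The bound follows from $B<3$ and~\eqref{eq:nu}. Writing
\[
B=1+e^{-\alpha_2t}+e^{-\alpha_1t}\bigl(1-e^{-(n+\alpha_2)t}\bigr)
\]
proves the claim for $\alpha_1$, and by symmetry for $\alpha_2$. For the two claims about $n$ it suffices to show that $B/n$ is completely monotone, since $(1-e^{-nt})/n$ is completely monotone and strictly decreasing. We have
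\[
\frac Bn=\frac{e^{-\alpha_1t}+e^{-\alpha_2t}}n+\frac{1-e^{-(\alpha_1+\alpha_2)t}}n+e^{-(\alpha_1+\alpha_2)t}\,\frac{1-e^{-nt}}n .
\]
Each term is completely monotone in $n$, both when the $\alpha_i$ are constant and when they are constant multiples of $n$.
\end{proof}

\section{Large-$n$ asymptotics}
\label{sec:asymptotics}
It remains to check that the constants $\II_*$ are the equilibrium energies. Their values are classical, but a short argument is available here. We use the following standard facts~\cite[Theorem~I.1.3 and Section~IV.5]{ST}. The functional $\II$ has a unique minimizer $\mu^*$. There is a constant $C$ such that
\begin{equation}
\label{eq:EL}
V(x)-2\int\log|x-y|\,d\mu^*(y)\geq C
\end{equation}
almost everywhere on $J$, with equality almost everywhere on the support of $\mu^*$. This support is a compact interval $[x_-,x_+]$, and on it $\mu^*$ has a density $\rho^*$ proportional to $\sqrt{(x_+-x)(x-x_-)}/\sigma(x)$. In particular $\int\rho^*\log\rho^*$ is finite.

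\begin{prop}
\label{prop:min}
For both ensembles, $\II(\mu^*)=\II_*$.
\end{prop}
\begin{proof}
Fix $V$, that is, fix the ratio $\alpha/n$ or the ratios $\alpha_i/n$, and let $n\to\infty$. Since $g$ is bounded, Theorems~\ref{thm:LUE} and~\ref{thm:JUE} give $\II(\mu^*)\leq\II(\mu_n)\to\II_*$.

For the opposite inequality, consider
\[
Z_n=\int_{J^n}\prod_{j<k}(x_j-x_k)^2\prod_je^{-nV(x_j)}\,dx .
\]
Jensen's inequality with respect to $(\mu^*)^{\otimes n}$ gives $\log Z_n\geq-n^2\II(\mu^*)+O(n)$. On the other hand, Selberg's integral~\cite[Chapter~4]{Forrester} gives
\[
Z_n=n^{-nm}\prod_{j=1}^nj!\,\Gamma(j+\alpha)\qquad\text{and}\qquad Z_n=\prod_{j=1}^n\frac{j!\,\Gamma(j+\alpha_1)\Gamma(j+\alpha_2)}{\Gamma(j+n+\alpha_1+\alpha_2)}
\]
for the LUE and the JUE respectively. Let $L(x)=\frac12x^2\log x-\frac34x^2$. By Stirling's formula, for $0\leq x=O(n)$,
\[
\sum_{j=1}^n\log\Gamma(j+x)=L(n+x)-L(x)+O(n\log n).
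\]
Up to an error $O(n\log n)$, therefore, $\log Z_n$ equals $L(n)+L(m)-L(\alpha)-nm\log n$ for the LUE and $\Sigma[L]$ for the JUE. By~\eqref{eq:IstarL} and~\eqref{eq:IstarJ}, both expressions equal $-n^2\II_*$. Hence $\II(\mu^*)\geq\II_*$.
\end{proof}

\begin{rmk}
By~\eqref{eq:excessL}, $n^2\Ex(n,\alpha)\to1/24$ when both $n$ and $\alpha$ tend to infinity, at any relative speed. For fixed $\alpha$ the limit is $1/12-g(\alpha)/2$. In particular the constant $1/12$ in Theorem~\ref{thm:monotone} is optimal.
\end{rmk}

\appendix
\section{Hilbert transform}
\label{app:hilbert}
Let $\PP$ be the space of polynomial multiples of $w$, extended by zero outside $J$. These functions are bounded and decay rapidly. The Hilbert transform is bounded and antisymmetric on $L^2(\R)$.

For a polynomial $\chi$, put $\chi^{[1]}(x,y)=(\chi(x)-\chi(y))/(x-y)$. For $f\in\PP$, directly from the definition of $H$,
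\begin{equation}
\label{eq:commute}
H(\chi f)(x)=\chi(x)Hf(x)-\int\chi^{[1]}(x,y)f(y)\,dy .
\end{equation}
Let $f_1,f_2\in\PP$. Apply~\eqref{eq:commute} to the right side of $\int\chi f_2Hf_1=-\int f_1H(\chi f_2)$. This gives the splitting formula
\begin{equation}
\label{eq:split}
2\int\chi f_1\,Hf_2=\int\chi\,[f_1,f_2]+\iint\chi^{[1]}(x,y)f_1(x)f_2(y)\,dx\,dy .
\end{equation}

The potential $\int\log|x-y|f_2(y)\,dy$ is locally absolutely continuous, with derivative $Hf_2$ and logarithmic growth. If $f_1\in\sigma\PP$, then $f_1$ vanishes at the endpoints of $J$ and $f_1'\in\PP$. So in this case
\begin{equation}
\label{eq:parts}
D(f_1',f_2)=-\int f_1\,Hf_2 .
\end{equation}

\section{Digamma function}
\label{app:digamma}
Recall that $\theta(x)=\frac12(\Psi(x)+\Psi(x+1))$. The relation $\Psi(x+1)=\Psi(x)+1/x$ gives
\begin{align}
F(x+1)-F(x)&=\bigl(x+\tfrac12\bigr)\Psi(x+1)+\tfrac12x&&(x\geq0),\label{eq:F1}\\
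F(x+1)-2F(x)+F(x-1)&=\theta(x)+\tfrac32&&(x\geq1).\label{eq:F2}
\end{align}
Adding~\eqref{eq:F2} at $s+1$, $s$, $s-1$ with weights $1,2,1$, we get, for $s\geq2$,
\begin{multline}
\label{eq:F3}
F(s+2)-2F(s)+F(s-2)\\
=\tfrac12\bigl(\Psi(s+2)+3\Psi(s+1)+3\Psi(s)+\Psi(s-1)\bigr)+6 .
\end{multline}

\begin{lem}
\label{lem:g}
The function $\nu$ in~\eqref{eq:nu} is positive and has integral $1/12$. For $x\geq0$,
\[
g(x)=\int_0^\infty(1-e^{-xt})\,\nu(t)\,dt .
\]
\end{lem}
\begin{proof}
Let $b(t)=\frac12\coth(t/2)-1/t$. Then $\nu=-b''$, $b(0)=0$, $b'(0)=1/12$ and $b'(\infty)=0$. Hence $\int\nu=1/12$. For $x>0$, Binet's formula~\cite[Section~5.9]{DLMF} states that $g(x)=x^2\int_0^\infty b(t)e^{-xt}dt$. Two integrations by parts turn this into $g(x)=1/12-\int_0^\infty e^{-xt}\nu(t)\,dt$, as required.

Positivity of $\nu$ is Lazarevi\'c's inequality $\sinh y>y\cosh^{1/3}y$ for $y>0$. It holds because the derivative of $\sinh y\,\cosh^{-1/3}y$ is $\frac23\cosh^{2/3}y+\frac13\cosh^{-4/3}y$, which exceeds $1$ by the inequality of arithmetic and geometric means.
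\end{proof}

\end{document}
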